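\documentclass{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\ol}{\overline}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\title{\bf Hypergeometric Solutions to the Matrix $q$-Painlev\'e Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
The hypergeometric solutions of the $q$-Painlev\'e equations of types
$E_8^{(1)}$, $E_7^{(1)}$, $E_6^{(1)}$ and $D_5^{(1)}$ are extended from scalars
to $n\times n$ matrices. Under one constraint on the parameters, each equation
is linearized on an $n$-dimensional family of companion matrices. The linear
system is solved completely by integrals of Selberg type with a free coupling
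constant.
\end{abstract}

\section{Introduction}
Kajiwara, Masuda, Noumi, Ohta and Yamada \cite{KMNOY} constructed explicit
solutions of the $q$-Painlev\'e equations in Sakai's list \cite{Sakai} by
linearizing discrete Riccati equations. Together with the earlier case
$D_5^{(1)}$ \cite{JS}, the upper part of their correspondence reads
\[
\begin{array}{ccccccc}
E_8^{(1)}&\to&E_7^{(1)}&\to&E_6^{(1)}&\to&D_5^{(1)}\\[1mm]
{}_{10}W_9&\to&{}_8W_7&\to&{}_3\varphi_2&\to&{}_2\varphi_1 .
\end{array}
\]
These solutions have since been extended to determinants and to the elliptic
equation; see \cite{Masuda,Rains:iso} and the review \cite{KNY}. The
determinants still solve equations of second order. Written as integrals of
Selberg type, they have their coupling constant $t$ fixed at the value $q$.

\par\medskip
The equations themselves also have higher-dimensional versions. Kawakami
\cite{Kawakami} derived a matrix equation of type $D_5^{(1)}$ from a connection
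preserving deformation. Its phase space is the $2n$-dimensional variety
\begin{equation}\label{phase}
\{(X,Y)\in GL_n(\C)^2\mid \operatorname{rank}(YX-tXY)\le1\}/GL_n(\C).
\end{equation}
Other non-commutative equations of type $D$ appear in \cite{Doliwa,Bobrova}.
Quantum equations of type $E$ are given in \cite{MY}, and Painlev\'e dynamics on
moduli of sheaves on non-commutative surfaces in \cite{OR}. We know of no
hypergeometric solution on (\ref{phase}) for $n\ge2$ and general $t$, even for
Kawakami's equation.

\par\medskip
The purpose of this article is to construct such solutions for all $n$ and for
all four types above (Theorems \ref{thm:D5} and \ref{thm:E}). In type $E$ the
matrix equations are the translations in a lift to matrices of the usual
birational Weyl group action (Proposition \ref{prop:W}). The Riccati curve is
replaced by the projective space of polynomials $\Psi$ of degree $n$, and $X$ is
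the companion matrix of $\Psi$. The equation becomes linear in $\Psi$, and
\emph{every} solution of the linear system is obtained from an $n$-fold integral
of Selberg type whose coupling is the constant $t$ of (\ref{phase}). For $n=1$
one recovers the ${}_{10}W_9$ and ${}_8W_7$ solutions of \cite{KMNOY}, up to
B\"acklund transformations. In type $E_6^{(1)}$ our time evolution is a
translation by a root, which is not the direction used in \cite{KMNOY}. The
types below $D_5^{(1)}$ are not treated.

Integrals of this kind are known to satisfy linear $q$-difference systems of
rank $n+1$; see Ito \cite{Ito} for type $A$ and Ito--Noumi \cite{IN} for type
$BC$. We borrow the coboundary operator and the interpolation points from
\cite{IN}. The system of type $A$ also occurs as a truncation of the quantum
$q$-Painlev\'e VI equation \cite{AHK}. What is new here is the linearization of
the non-linear matrix equations and its identification with these systems.

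\par\medskip
Section 2 describes the procedure and carries it out for Kawakami's equation.
Section 3 gives the equations and solutions of type $E$, followed by the data
that prove them and by the Weyl group symmetry.

\section{Construction of Hypergeometric Solutions}
\subsection{Companion Pairs and Their Linearization}
We assume $0<|q|,|t|<1$ and use the notation of \cite{GR}, with
$(x)_\infty=(x;q)_\infty$ and $f(z^{\pm})=f(z)f(1/z)$. Parameters, including $q$
and $t$, are generic subject to the stated constraints: they avoid countably
many proper analytic subsets. The space of polynomials in $x$ of degree at most
$m$ is $V_m$. We write $\cong$ for simultaneous conjugacy of pairs, and freely
use $(X,f(X)Y)\cong(X,Yf(X))$ and $(Xf(Y),Y)\cong(f(Y)X,Y)$.

Let $\Psi$ have degree $n$, with $\Psi(0)\ne0$. Let $X_\Psi$ be the matrix of
multiplication by $x$ on $\C[x]/(\Psi)$ in the basis $1,x,\ldots,x^{n-1}$, and
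put
\[
Y_0=\operatorname{diag}(1,t,\ldots,t^{n-1}).
\]
We call $(X_\Psi,Y_0)$ a \emph{companion pair}. It belongs to (\ref{phase}),
because $Y_0X_\Psi-tX_\Psi Y_0$ kills $1,\ldots,x^{n-2}$. A subspace stable
under $Y_0$ is spanned by monomials, so the pair is irreducible. In particular,
the solutions below do not decompose into scalar ones. Rescaling or reversing
the basis gives
\begin{equation}\label{scale}
(\lambda X_\Psi,Y_0)\cong(X_{\Psi(x/\lambda)},Y_0),\qquad
(X_\Psi^{-1},t^{n-1}Y_0^{-1})\cong(X_{x^n\Psi(1/x)},Y_0).
\end{equation}

All our equations are built from one birational map. Given $b,b',c\in\C^*$ and a
non-zero polynomial $B=\beta_0+\beta_1x+\beta_2x^2$, put
\[
k=cbb',\qquad A=(1-bx)(1-b'x),\qquad B^*=\beta_2/k+\beta_1x+k\beta_0x^2 .
\]
Define $\sigma[b,b';B]:(X,Y)\mapsto(X',Y')$ by
\begin{equation}\label{sigma}
Z=\frac{A(X)}{B(X)}\,Y,\qquad X'=X\,\frac{1-\beta_2Z/k}{1-\beta_0Z},\qquad
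Y'=\frac{B^*(X')}{A(X')}\,Z.
\end{equation}
This map depends on $B$ only up to a scalar, and its inverse is
$\sigma[b,b';B^*]$.

The polynomials $P_{ij}=(bx;t)_i(b'x;t)_j$ with $i+j=m$ form a basis of $V_m$
(see (\ref{L01}) with $h=1$, and compare \cite{Rosengren}). For a function
$f(U)$ define an operator on $V_n$ by
\[
D_{b,b'}[f]\,P_{ij}=f^{[i,j]}P_{ij},\qquad
f^{[i,j]}=\prod_{m=0}^{i-1}f(bt^m)\prod_{m=0}^{j-1}f(b't^m).
\]
For $i+j=n-1$ put $u=bt^i$ and $v=b't^j$. The eigenvalues on $P_{i+1,j}$ and
$P_{i,j+1}$ have ratio $f(u)/f(v)$, and $uv=t^{n-1}bb'$. Therefore
\begin{equation}\label{flip}
D_{b,b'}[f(t^{n-1}bb'/U)]\propto D_{b,b'}[1/f(U)].
\end{equation}

\begin{prop}\label{prop:lin}
Let $c=t^{n-1}$ and $h(U)=UB(1/U)$. For generic $\Psi$,
\[
\sigma[b,b';B](X_\Psi,Y_0)\cong(X_{\Psi'},Y_0),\qquad \Psi'=D_{b,b'}[h]\,\Psi .
\]
It suffices that $\Psi$ and $\Psi'$ have degree $n$ and are prime to $xABB^*$.
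\end{prop}

\begin{proof}
If $\beta_2=k\beta_0$, then $\sigma$ is the identity and $h(u)=h(v)$, so the
claim holds. Otherwise $g(z)=(1-\beta_2z/k)/(1-\beta_0z)$ is an invertible
M\"obius map. Define $L_0,L_1:V_{n-1}\to V_n$ by
\[
L_0f=x^{-1}\bigl(Bf(x)-\beta_0Af(tx)\bigr),\qquad
L_1f=Bf(x)-(\beta_2/k)Af(tx).
\]
The term $x^{n+1}$ of $L_1f$ cancels because $c=t^{n-1}$. For $i+j=n-1$ we have
$AP_{ij}(tx)=(1-ux)(1-vx)P_{ij}(x)$. Thus $L_0P_{ij}/P_{ij}$ and
$L_1P_{ij}/P_{ij}$ are linear in $x$, and their values at $x=1/u,1/v$ give
\begin{equation}\label{L01}
L_0P_{ij}=\frac{vh(v)P_{i+1,j}-uh(u)P_{i,j+1}}{v-u},\qquad
L_1P_{ij}=\frac{h(v)P_{i+1,j}-h(u)P_{i,j+1}}{v-u}.
\end{equation}
For $h=1$ the right-hand sides are $P_{ij}$ and $xP_{ij}$. Hence, with
$S=D_{b,b'}[h]$,
\begin{equation}\label{inter}
SL_0=S^-,\qquad SL_1=xS^-,\qquad S^-P_{ij}=h^{[i+1,j+1]}P_{ij}.
\end{equation}

Put $X=X_\Psi$ and $W=A(X)Y_0B(X)^{-1}$. Modulo $\Psi$, the maps $L_0$ and $L_1$
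become
\[
X^{-1}(1-\beta_0W)B(X),\qquad (1-\beta_2W/k)B(X).
\]
Identify $V_n/\C\Psi$ with $V_n/\C\Psi'$ by means of $S$. By (\ref{inter}), both
matrices are invertible and $X_{\Psi'}=g(W)X$.

Now apply the same argument to $B^*$ and $\Psi'$. Then $g$ is replaced by $1/g$
and $h(U)$ by $h(k/U)$, so by (\ref{flip}) $S$ is replaced by a multiple of
$S^{-1}$. Under the same identification we get $X=g(W')^{-1}X_{\Psi'}$, where
$W'=A(X_{\Psi'})Y_0B^*(X_{\Psi'})^{-1}$ is formed on $V_n/\C\Psi'$. Hence
$g(W')=g(W)$, and so $W'=W$. It follows that
\[
(X',Z)\cong(g(W)X,W)\cong(X_{\Psi'},W')\cong
\Bigl(X_{\Psi'},\frac{A(X_{\Psi'})}{B^*(X_{\Psi'})}Y_0\Bigr).
\]
The last formula in (\ref{sigma}) finishes the proof.
\end{proof}

\begin{cor}\label{cor:lin}
Let $X=X_\Psi$ and $Z=\dfrac{1-bX}{1-aX}Y_0$. For generic $\lambda$ and $\Psi$,
\[
\Bigl(X\frac{1-\lambda Z}{1-Z},\,Z\Bigr)\cong
\Bigl(X_{\Psi'},\,\frac{1-bX_{\Psi'}}{\lambda-aX_{\Psi'}}Y_0\Bigr),
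\]
where the linear map $\Psi\mapsto\Psi'$ multiplies $(bx;t)_i$ by
$(b/a;t)_i/(\lambda b/a;t)_i$.
\end{cor}

\begin{proof}
Take $B=(1-ax)(1-\lambda kx/a)$ and let $b'\to0$. Then $B^*\to\lambda-ax$ and
$h(u)/h(v)\to(1-u/a)/(1-\lambda u/a)$.
\end{proof}

The construction has three steps.

\par\medskip\noindent\textbf{Step 1.}
\textit{Factor the time evolution into the maps above. This gives an invertible
linear recurrence for $\Psi$.}

\par\medskip\noindent\textbf{Step 2.}
\textit{Match this recurrence with a contiguity relation of an integral of
Selberg type.}

\par\medskip\noindent\textbf{Step 3.}
\textit{Vary a theta function in the integrand to obtain $n+1$ independent
solutions.}

\par\medskip
The integrals are taken over the torus $|z_i|=1$ with Haar measure, on an open
set of parameters. The linear recurrence then continues $\Psi$ to all times. The
non-linear equation meets no singularity if the initial $\Psi$ avoids the
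countably many hyperplanes excluded in Proposition \ref{prop:lin} and Corollary
\ref{cor:lin}. Our theorems are understood in this sense, and up to simultaneous
conjugation at each time.

For Step 3, let $\cT(\rho)$ be the two-dimensional space of holomorphic
functions on $\C^*$ with $\vartheta(qz)=\rho\,\vartheta(z)/(qz^2)$. It has the
basis $\vartheta_+(z/\sqrt\rho)$, $\vartheta_-(z/\sqrt\rho)$, where
\[
\vartheta_+(z)=(q^{1/2}z^{\pm})_\infty^2,\qquad
\vartheta_-(z)=(-q^{1/2}z^{\pm})_\infty^2 .
\]
Let $\cT_n(\rho)$ be the span of the products
$\vartheta(z_1)\cdots\vartheta(z_n)$ with $\vartheta\in\cT(\rho)$. Its dimension
is $n+1$.

\begin{lem}\label{lem:ind}
Let $0<q<1$, and let $w(z)=w(1/z)$ be continuous and almost everywhere positive
on $|z|=1$. Suppose that $\Delta$ tends boundedly and almost everywhere to
$\prod_iw(z_i)$ as $t\uparrow1$. Let $\phi(z)$ be $z$ or $z+1/z$. Then, for $t$
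near $1$, the map
\[
\cT_n(1)\to V_n,\qquad \Theta\mapsto\int\Delta\,\Theta\prod_i(x-\phi(z_i))
\]
is bijective.
\end{lem}

\begin{proof}
On the circle, $\vartheta_+$ and $\vartheta_-$ are positive, and their product
formulas show that $\vartheta_+/\vartheta_-$ is strictly decreasing in $z+1/z$.
By Chebyshev's inequality, $\phi$ has different means for the weights
$w\vartheta_+$ and $w\vartheta_-$. So the linear polynomials
$p_\pm=\int w\vartheta_\pm(x-\phi)$ are independent. The limiting map sends
$\prod_i(\vartheta_++\eta\vartheta_-)(z_i)$ to $(p_++\eta p_-)^n$, and these
polynomials span $V_n$.
\end{proof}

The lemma applies to our integrands because $(z)_\infty/(tz)_\infty$ tends
boundedly to $1$ almost everywhere on the circle. The determinant of the map is
holomorphic in the parameters, so bijectivity at one point gives bijectivity for
generic parameters.

\subsection{An Example: Case of $D_5^{(1)}$}
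With the parameters renamed as in \cite{JS}, Kawakami's equation \cite{Kawakami}
is
\begin{equation}\label{qP6}
\begin{gathered}
\ol GKG=f(F):=b_3b_4\frac{(F-a_1s)(F-a_2s)}{(F-a_3)(F-a_4)},\qquad
\ol FKF=g(\ol G):=a_3a_4\frac{(\ol G-b_1s)(\ol G-b_2s)}{(\ol G-b_3)(\ol G-b_4)},\\
K=F^{-1}GFG^{-1}=\operatorname{diag}(t,\ldots,t,t^{1-n}),\qquad
\ol s=qs,\qquad \frac{b_1b_2}{b_3b_4}=q\frac{a_1a_2}{a_3a_4}.
\end{gathered}
\end{equation}

\begin{thm}\label{thm:D5}
Suppose $b_2/b_4=t^{n-1}a_2/a_4$ and $|a_2s|,|a_3|<1<|qa_1s|,|a_4|$. Take
$\Theta_s\in\cT_n(\rho)$ with $\rho=t^{n-1}a_2a_3b_1s/(qb_2)$, and put
$\Theta_{qs}=\Theta_s\prod_i(-z_i/a_2s)$. Define
\[
\Psi_s(x)=\int\Delta_s\Theta_s\prod_{i=1}^n(x-z_i),\qquad
\Delta_s=\prod_{i=1}^n\frac1{(z_i/a_1s,\,a_2s/z_i,\,a_3/z_i,\,z_i/a_4)_\infty}
\prod_{i\ne j}\frac{(z_i/z_j)_\infty}{(tz_i/z_j)_\infty}.
\]
Then
\begin{equation}\label{ansatz}
F=X_{\Psi_s},\qquad G=\frac{b_1s}{q}\,\frac{1-F/a_1s}{1-F/a_3}\,Y_0
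\end{equation}
solves $(\ref{qP6})$. The map $\Theta_s\mapsto\Psi_s$ is a bijection onto $V_n$,
so this is an $n$-parameter family of solutions.
\end{thm}

\begin{proof}
For (\ref{ansatz}), the matrix $F^{-1}GFG^{-1}$ has determinant $1$ and differs
from $t$ by a matrix of rank one, so it is conjugate to $K$. Equation
(\ref{qP6}) gives in turn $\ol G=f(F)F^{-1}G^{-1}F$, then
$K=\ol G^{-1}F\ol GF^{-1}$, and then $\ol F=g(\ol G)\ol G^{-1}F^{-1}\ol G$. On
conjugacy classes it therefore reads
\[
(F,\ol G)\cong(F,f(F)G^{-1}),\qquad(\ol F,\ol G)\cong(g(\ol G)F^{-1},\ol G).
\]

\noindent\textbf{Step 1.}
Start from (\ref{ansatz}) with any generic polynomial $\Psi$. Then
\begin{equation}\label{Gbar}
(F,\ol G^{-1})\cong(F,Z/b_2s),\qquad Z=\frac{1-F/a_4}{1-F/a_2s}\,Y_0 .
\end{equation}
Put $X'=F(\ol G-b_3)(\ol G-b_2s)^{-1}$. By Corollary \ref{cor:lin} with
$\lambda=b_3/b_2s$, we may assume that $X'$ is a companion matrix and that
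$\ol G^{-1}=(1-X'/a_4)(b_3-b_2X'/a_2)^{-1}Y_0$. By (\ref{scale}) and the
constraint, we may instead assume that $\hat X=X'^{-1}$ is a companion matrix
and that
\[
\ol G=b_4\hat Z,\qquad \hat Z=\frac{1-a_2b_3\hat X/b_2}{1-a_4\hat X}\,Y_0 .
\]
With $\lambda=b_4/b_1s$ we have
$(\ol F,\ol G)\cong\bigl(a_3a_4\lambda^{-1}\hat X(1-\lambda\hat Z)(1-\hat Z)^{-1},\,b_4\hat Z\bigr)$.
A second use of Corollary \ref{cor:lin} and (\ref{scale}) makes $\ol F$ a
companion matrix $X_{\ol\Psi}$, with
\begin{equation}\label{Gbar2}
\ol G=b_1s\,\frac{1-\ol F/qa_1s}{1-\ol F/a_3}\,Y_0 .
\end{equation}
This is (\ref{ansatz}) at time $qs$, and $\Psi\mapsto\ol\Psi$ is linear and
invertible.

\par\medskip\noindent\textbf{Step 2.}
Let $z_1,\ldots,z_n$ be the zeros of $\Psi$. Evaluate polynomials at these
points and expand the determinant by rows, as for Macdonald's operators
\cite[VI.3]{Mac}. This gives
\begin{align*}
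\cD[P,Q](z)&:=\det\bigl(P(X_\Psi)+Q(X_\Psi)Y_0\bigr)
=\frac{\det\bigl(z_i^{j-1}(P(z_i)+t^{j-1}Q(z_i))\bigr)}{\det(z_i^{j-1})}\\
&=\sum_{I\subset\{1,\ldots,n\}}t^{\binom{|I|}2}C_I\prod_{i\in I}Q(z_i)\prod_{j\notin I}P(z_j),
\qquad C_I=\prod_{i\in I,\,j\notin I}\frac{tz_i-z_j}{z_i-z_j}.
\end{align*}
For linear $P,Q$ this is symmetric and of degree at most one in each $z_i$, so
it is a linear form in the coefficients of the monic polynomial $\Psi$. By
(\ref{Gbar}) and (\ref{Gbar2}), $\det(y-\ol G)$ is proportional both to $\cD_1$
at the zeros of $\Psi$ and to $\cD_2$ at the zeros of $\ol\Psi$, where
\[
\cD_1=\cD[\,b_2s(1-x/a_2s),\,-y(1-x/a_4)\,],\qquad
\cD_2=\cD[\,-y(1-x/a_3),\,b_1s(1-x/qa_1s)\,].
\]
The linear map $\ol\Psi\mapsto\cD_2$ is generically injective, since at $t=1$ it
is a M\"obius substitution. Hence it suffices to prove
\begin{equation}\label{qKZ}
\int\Delta_{qs}\Theta_{qs}\cD_2=t^{\binom n2}(b_1/b_2)^n\int\Delta_s\Theta_s\cD_1 .
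\end{equation}
This is a form of the $q$-KZ equation (compare \cite{Ito}), and we verify it
term by term.

We may take $\Theta_s=\prod_i\vartheta_s(z_i)$. The one-variable factor $w_s$ of
$\Delta_s\Theta_s$ then satisfies
\[
\frac{w_{qs}(z)}{w_s(z)}=\frac{1-z/a_2s}{1-z/qa_1s},\qquad
\frac{w_{qs}(qz)}{w_s(z)}=\frac{t^{n-1}b_1}{b_2}\,\frac{1-z/a_4}{1-qz/a_3}.
\]
In the term $I$ on the right of (\ref{qKZ}), each pair $i\in I$, $j\notin I$
contributes
\[
\frac{(qz_i/z_j,\ z_j/z_i)_\infty}{(qtz_i/z_j,\ tz_j/z_i)_\infty}.
\]
The term $I^c$ on the left has the same factor after the substitution
$z_i\to qz_i$ $(i\in I)$. Since
$\binom{n-m}2=\binom n2+\binom m2-m(n-1)$, this substitution turns the whole
term $I^c$ on the left into the term $I$ on the right. The latter has no pole as
the radii $|z_i|$, $i\in I$, grow together from $1$ to $1/|q|$. Cauchy's theorem
gives (\ref{qKZ}).

\par\medskip\noindent\textbf{Step 3.}
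Apply Lemma \ref{lem:ind} with $a_3=1/a_4>0$ and $a_2s=1/a_1s>0$, choosing
$b_1/b_2$ so that $\rho=1$.
\end{proof}

\section{Hypergeometric Solutions: Cases of $E_8^{(1)}$, $E_7^{(1)}$ and $E_6^{(1)}$}
\subsection{Equation and Solution}
\begin{enumerate}
\item Matrix $q$-Painlev\'e equation

The parameters are $a_i,b_1,b_2,b_3,c\in\C^*$. Put $B_1=(1-a_1x)(1-a_2x)$ and
\[
\begin{array}{c|c|c|c}
 &B_2&B_3&\text{relation}\\ \hline
E_8^{(1)}&(1-a_3x)(1-a_4x)&(1-a_5x)(1-a_6x)&q\,a_1\cdots a_6=c^3(b_1b_2b_3)^2\\
E_7^{(1)}&(1-a_3x)(1-a_4x)&x&\text{none}\\
E_6^{(1)}&x(1-a_3x)&x&\text{none}
\end{array}
\]
Let $w[b,b']=\sigma[b,b';B_3]\circ\sigma[b,b';B_2]\circ\sigma[b,b';B_1]$; the map
for $B_3=x$ is the identity. The equation is
\begin{equation}\label{qPE}
w[\ol b_2,b_3](\ol X,\ol Y)=\Bigl(\frac{qb_1}{b_2}X',\,Y'\Bigr),\quad
(X',Y')=w[b_1,b_3](X,Y),\quad(\ol b_1,\ol b_2)=\Bigl(qb_1,\frac{b_2}q\Bigr),
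\end{equation}
with the other parameters fixed. In section 3.3 we show that it is a translation
in the affine Weyl group of the indicated type.

\item Constraint on parameters
\begin{equation}\label{constraint}
c=t^{n-1}.
\end{equation}
Multiplying $X$ by a constant divides all $a_i$ and $b_j$ by it. We use this
freedom to normalize $a_1=cb_1b_2b_3$.

\item Hypergeometric solution

Let $N=8$ in type $E_8^{(1)}$ and $N=6$ otherwise. Put
\[
(u_1,\ldots,u_N)=(b_1,b_2,b_3,1/a_2,\ldots,1/a_{N-2}),
\]
with $u_6=0$ in type $E_6^{(1)}$. For $N=8$ we have $t^{2n-2}u_1\cdots u_8=q$.
Assume $|u_r|<1$ for $r\le7$, and $|u_2|<|q|$. Let
$\chi(z)=(qz^{\pm}/u_8)_\infty$ for $N=8$ and $\chi=1$ for $N=6$. For
$\Theta\in\cT_n(1)$ and $|x|<1$ define
\begin{gather}
\Delta(z;u)=\prod_{i=1}^n
\frac{(z_i^{\pm2})_\infty\,\chi(z_i)}{\prod_{r=1}^{\min(N,7)}(u_rz_i^{\pm})_\infty}
\prod_{i<j}\frac{(z_i^{\pm}z_j^{\pm})_\infty}{(tz_i^{\pm}z_j^{\pm})_\infty},\notag\\
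I(\zeta)=\int\Delta(z;u)\,\Theta(z)\prod_{i=1}^n(z_i+z_i^{-1}-\zeta-\zeta^{-1}),\label{I}\\
\Psi(x)=\frac{(t,b_1b_2,b_1b_3,b_2b_3,b_1x,b_2x,b_3x;t)_\infty}{2\,(t^nb_1b_2b_3x;t)_\infty}
\int_{|\zeta|=1}\frac{I(\zeta)\,(\zeta^{\pm2};t)_\infty}
{(b_1\zeta^{\pm},b_2\zeta^{\pm},b_3\zeta^{\pm},x\zeta^{\pm};t)_\infty}
\frac{d\zeta}{2\pi i\zeta}.\label{Psi}
\end{gather}
\end{enumerate}

\begin{thm}\label{thm:E}
In each of the three types and for every $n\ge1$, the function $\Psi$ is a
polynomial of degree at most $n$, and $(X,Y)=(X_\Psi,Y_0)$ solves $(\ref{qPE})$
under the constraint $(\ref{constraint})$. The map $\Theta\mapsto\Psi$ is a
bijection from $\cT_n(1)$ onto $V_n$. Thus the solution through any generic
companion pair is of this form.
\end{thm}

For $n=1$ the theorem says that $Y=1$ and
\[
\frac{1-b_1X}{1-b_2X}=\frac{1-b_2b_3}{1-b_1b_3}\,
\frac{J(qu_1,u_2,u_3,\ldots)}{J(u_1,qu_2,u_3,\ldots)},\qquad
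J(u)=\int\Delta(z;u)\,\Theta(z).
\]
Take $\Theta=(vz^{\pm},qz^{\pm}/v)_\infty$, with $v=u_7$ in type $E_8^{(1)}$ and
$v=u_6$ in type $E_7^{(1)}$. The two integrals are then those of Rahman and of
Nassrallah--Rahman \cite[\S\S6.3--6.4]{GR}. They evaluate to a sum of two
balanced ${}_{10}W_9$ series and to an ${}_8W_7$ series, the functions found in
\cite{KMNOY}.

\subsection{Data}
The following items prove Theorem \ref{thm:E}. Put
\[
e=(b_1,b_2/q,b_3,u_4,\ldots,u_N),\qquad R(U)=\prod_{r=4}^N(1-e_rU).
\]
The parameters $u$ before and after one time step are obtained from $e$ by
$e_2\to qe_2$ and by $e_1\to qe_1$, respectively. Indices $\alpha,\beta$ run over
$1,2,3$, and $\epsilon_\alpha$ are the unit vectors.

For $\mu\in\mathbb{Z}_{\ge0}^3$, let $z_\mu$ be the point with the $|\mu|$
coordinates $e_\alpha t^m$ $(0\le m<\mu_\alpha)$. Let $f(U)^{[\mu]}$ be the
product of $f$ over these coordinates, and put
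\[
P_\mu(x)=(1-xU)^{[\mu]},\qquad
\pi_\mu(e)=\prod_{\alpha<\beta}(e_\alpha e_\beta;t)_{\mu_\alpha+\mu_\beta},\qquad
v_\mu=\prod_{\alpha<\beta}(e_\alpha t^{\mu_\alpha}-e_\beta t^{\mu_\beta}).
\]

\paragraph{1. Linear system.}
By Proposition \ref{prop:lin}, $w[b,b']$ acts on companion pairs through
$D_{b,b'}[H]$, where in all three types
\[
H(U)=\prod_{l=1}^3UB_l(1/U)\propto U^{2-N/2}(1-a_1/U)R(U).
\]
Apply (\ref{flip}) to the factor $1-a_1/U$, using $a_1=qt^{n-1}e_1e_2e_3$. By
(\ref{scale}), equation (\ref{qPE}) reduces to
\begin{equation}\label{linE}
\bigl(D_{e_2,e_3}[f_1]\ol\Psi\bigr)(x)\propto
\bigl(D_{e_1,e_3}[f_2]\Psi\bigr)(e_2x/e_1),\qquad
f_\alpha(U)=\frac{U^{2-N/2}R(U)}{1-qe_\alpha U}.
\end{equation}

\paragraph{2. The transform $I\mapsto\Psi$.}
The Askey--Wilson integral \cite[\S6.1]{GR} states that, for $|p_r|<1$,
\[
\int_{|\zeta|=1}\frac{(\zeta^{\pm2};t)_\infty}{\prod_{r=1}^4(p_r\zeta^{\pm};t)_\infty}
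\frac{d\zeta}{2\pi i\zeta}
=\frac{2\,(p_1p_2p_3p_4;t)_\infty}{(t;t)_\infty\prod_{r<r'}(p_rp_{r'};t)_\infty}.
\]
Take $p_\alpha=b_\alpha t^{\mu_\alpha}$ with $|\mu|=n$, and $p_4=x$. It follows
that (\ref{Psi}) acts by
\begin{equation}\label{AW}
\prod_\alpha(b_\alpha\zeta^{\pm};t)_{\mu_\alpha}\longmapsto
\pi_\mu(b)\prod_\alpha(b_\alpha x;t)_{\mu_\alpha}.
\end{equation}
The elements with $\mu_2=0$ form bases on both sides. So (\ref{Psi}) is an
isomorphism from the polynomials of degree at most $n$ in $\zeta+\zeta^{-1}$ onto
$V_n$.

\paragraph{3. Three-term relation.}
This item follows the method of \cite{IN}. Let $\cP_m$ be the space of symmetric
polynomials in $z_1+z_1^{-1},\ldots,z_m+z_m^{-1}$ of degree at most two in each.
The evaluations at the points $z_\mu$, $|\mu|=m$, form a basis of its dual. This
holds at $t=1$ by Lagrange interpolation, and hence generically. So there are
constants $m_\mu$ with
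\[
\ell(f):=\int\Delta(z;e)\,\Theta\,f=\sum_{|\mu|=n}m_\mu f(z_\mu)\qquad(f\in\cP_n).
\]
For $\varphi\in\cP_{n-1}$ put
\begin{gather*}
\nabla\varphi=\sum_{i=1}^n\sum_{z=z_i,\,1/z_i}E(z)\prod_{j\ne i}
\frac{(1-tzz_j)(1-tz/z_j)}{(1-zz_j)(1-z/z_j)}\,
\varphi(z_1,\ldots,\widehat{z_i},\ldots,z_n),\\
E(z)=\frac{z^{1-N/2}}{1-z^2}\prod_{r=1}^N(1-e_rz).
\end{gather*}

\begin{lem}\label{lem:exact}
We have $\nabla\varphi\in\cP_n$ and $\ell(\nabla\varphi)=0$.
\end{lem}

\begin{proof}
The function $\nabla\varphi$ is invariant under permutations and inversions of
the variables, so its simple poles at $z_i=z_j^{\pm1}$ and $z_i^2=1$ cancel. As
$z_1\to\infty$ all terms are $O(z_1^2)$, except the two with $i=1$ when $N=8$.
Their sum is $(1-t^{2n-2}e_1\cdots e_8)z_1^3\varphi+O(z_1^2)$, and
$t^{2n-2}e_1\cdots e_8=1$. Hence $\nabla\varphi\in\cP_n$.

By symmetry, all $2n$ terms have the same integral. Multiply the term $z=z_1$ by
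$\Delta(z;e)\Theta$. Up to factors independent of $z$, the result is
\[
z^{-2}(qz^2,z^{-2})_\infty\,\Theta\cdot
\frac{\tilde\chi(z)}{\prod_{r\le\min(N,7)}(qe_rz,\,e_r/z)_\infty}
\prod_{j\ge2}\frac{(qzz_j^{\pm},\,z_j^{\pm}/z)_\infty}{(qtzz_j^{\pm},\,tz_j^{\pm}/z)_\infty},
\]
where $\tilde\chi=(qz/e_8,\,1/e_8z)_\infty$ for $N=8$ and $\tilde\chi=1$ for
$N=6$. This function is holomorphic on $1\le|z|\le1/|q|$. Under $z\to1/qz$ its
first three factors are multiplied by $(qz^2)^2$, $-1/qz^2$ and $1/qz^2$, and the
rest is invariant. So it changes sign under a map that exchanges the two
boundary circles, and its integral vanishes.
\end{proof}

Now evaluate $\nabla\varphi$ at $z_\mu$. A term with $z=1/(e_\alpha t^m)$
vanishes: for $m=0$ because of $E$, and for $m>0$ because of a factor $1-tzz_j$.
A term with $z=e_\alpha t^m$ and $m<\mu_\alpha-1$ vanishes because of a factor
$1-tz/z_j$. Hence
\[
\nabla\varphi(z_\mu)=\sum_{\alpha:\,\mu_\alpha>0}
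C_\alpha(\mu-\epsilon_\alpha)\,\varphi(z_{\mu-\epsilon_\alpha}).
\]
For $|\nu|=n-1$ put $U_\alpha=e_\alpha t^{\nu_\alpha}$. The product over $j$
telescopes, and gives
\begin{align*}
C_\alpha(\nu)&=E(U_\alpha)\prod_\beta
\frac{(1-U_\alpha U_\beta)(1-tU_\alpha/e_\beta)}{(1-U_\alpha e_\beta)(1-tU_\alpha/U_\beta)}
=\frac{U_1U_2U_3}{1-t}\,\omega(U_\alpha)
\prod_{\beta\ne\alpha}\frac{1-U_\alpha U_\beta}{U_\beta-tU_\alpha},\\
\omega(U)&=U^{-N/2}R(U)\prod_\beta(1-tU/e_\beta).
\end{align*}
The values $\varphi(z_\nu)$ can be prescribed freely. So Lemma \ref{lem:exact}
yields
\begin{equation}\label{3term}
\sum_\alpha C_\alpha(\nu)\,m_{\nu+\epsilon_\alpha}=0\qquad(|\nu|=n-1).
\end{equation}

\paragraph{4. Gauge factors.}
Put $m_\mu=g_\mu\lambda_\mu$ with $g_\mu=v_\mu/(\pi_\mu(e)\,\omega^{[\mu]})$. Then
\[
\frac{g_{\nu+\epsilon_\alpha}}{g_\nu}=\frac1{\omega(U_\alpha)}
\prod_{\beta\ne\alpha}\frac{tU_\alpha-U_\beta}{(U_\alpha-U_\beta)(1-U_\alpha U_\beta)},
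\]
so (\ref{3term}) becomes
\begin{equation}\label{univ}
\sum_\alpha\frac{\lambda_{\nu+\epsilon_\alpha}}{\prod_{\beta\ne\alpha}(U_\alpha-U_\beta)}=0 .
\end{equation}
The polynomials $P_\mu$ also satisfy (\ref{univ}), since
$P_{\nu+\epsilon_\alpha}=(1-U_\alpha x)P_\nu$ and the second divided difference
of a linear function vanishes. A solution of (\ref{univ}) is determined by its
values for $\mu_3=0$, where the $P_\mu$ form a basis of $V_n$. Therefore
\begin{equation}\label{Lambda}
\lambda_\mu=\Lambda(P_\mu)\qquad(|\mu|=n)
\end{equation}
for a single linear form $\Lambda$ on $V_n$.

\paragraph{5. Identification.}
We need the following expansion, a degenerate case of the binomial theorem in
\cite{Rosengren}.

\begin{lem}\label{lem:kernel}
With $P_{ij}$ as in section $2.1$,
\[
(bb'xy;t)_n=\sum_{i+j=n}\gamma_{ij}P_{ij}(x)P_{ij}(y),\qquad
\gamma_{ij}=\frac{bt^i-b't^j}{b-b'}\,
\frac{(t;t)_{i+j}}{(t,tb/b';t)_i\,(t,tb'/b;t)_j}.
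\]
\end{lem}

\begin{proof}
Put $u=bt^i$ and $v=b't^j$. We have
\[
(v-u)(1-uvxy)=v(1-ux)(1-uy)-u(1-vx)(1-vy).
\]
Induction on $n$ therefore reduces the claim to
$\gamma_{ij}=\gamma_{i-1,j}\,v/(v-u/t)+\gamma_{i,j-1}\,u/(u-v/t)$. After division
by $\gamma_{ij}$, this is the identity
\[
(1-t^{i+j})(u-v)=(1-t^j)(u-t^iv)-(1-t^i)(v-t^ju).\qedhere
\]
\end{proof}

Since $\Delta(z;u)=\Delta(z;e)\prod_i(1-e_2z_i)(1-e_2/z_i)$, the integral
(\ref{I}) is the value of $\ell$ on an element of $\cP_n$. That element vanishes
at $z_\mu$ unless $\mu_2=0$. Thus
\[
I(\zeta)=\sum_{\mu_2=0}m_\mu\Bigl(\frac{(1-e_2U)(1-e_2/U)}{U}\Bigr)^{[\mu]}
(e_1\zeta^{\pm};t)_{\mu_1}(e_3\zeta^{\pm};t)_{\mu_3}.
\]
For $\mu_2=0$ we have
$\pi_\mu(b)/\pi_\mu(e)=\bigl((1-qe_2U)/(1-e_2U)\bigr)^{[\mu]}$. So (\ref{AW})
gives
\[
\Psi(x)=\sum_{\mu_2=0}\lambda_\mu v_\mu
\Bigl(\frac{(1-qe_2U)(1-e_2/U)}{U\omega(U)}\Bigr)^{[\mu]}P_\mu(x).
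\]
The function in parentheses equals
\[
\frac{-e_2}{f_2(U)}\cdot\frac{1-U/e_2}{1-tU/e_2}\cdot\frac1{(1-tU/e_1)(1-tU/e_3)} .
\]
For $\mu=(i,0,j)$, the product of the middle factor telescopes to
\[
\frac{(e_2-e_1)(e_2-e_3)}{(e_2-e_1t^i)(e_2-e_3t^j)},
\]
whose denominator cancels two factors of $v_\mu$. The remaining factor of $v_\mu$
and the last factor above produce $\gamma_{ij}$ for $(b,b')=(e_1,e_3)$. Hence
\[
D_{e_1,e_3}[f_2]\Psi=\frac{(-e_2)^nv_0}{(t;t)_n}
\sum_{i+j=n}\gamma_{ij}\lambda_{(i,0,j)}P_{(i,0,j)}(x).
\]
Let $\Xi(x)$ be the result of applying $\Lambda$ to $(xy;t)_n$ in the variable
$y$. By (\ref{Lambda}) and Lemma \ref{lem:kernel}, the last sum is
$\Xi(e_1e_3x)$.

The same calculation with the indices $1$ and $2$ exchanged applies to
$\ol\Psi$. It involves the same $\ell$, and so the same $\Xi$. We obtain
\[
D_{e_1,e_3}[f_2]\Psi=\frac{(-e_2)^nv_0}{(t;t)_n}\,\Xi(e_1e_3x),\qquad
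D_{e_2,e_3}[f_1]\ol\Psi=\frac{(-e_1)^nv_0}{(t;t)_n}\,\Xi(e_2e_3x).
\]
These two formulas imply (\ref{linE}).

\paragraph{6. Independence.}
Take $q$ and the non-zero $u_r$ positive, and let $t\uparrow1$. When $N=8$, let
$u_8$ vary according to the balancing condition. Lemma \ref{lem:ind} shows that
$\Theta\mapsto I$ is generically bijective, and by item 2 so is
$\Theta\mapsto\Psi$. This completes the proof of Theorem \ref{thm:E}.\qed

\subsection{Affine Weyl Group Symmetry}
It remains to justify the names given to (\ref{qPE}). Take parameters
$a_1,\ldots,a_p$, $b_1,\ldots,b_{p'}$, $c$ and $d_1,\ldots,d_{p''}$, where
$(p,p',p'')$ is $(6,3,1)$, $(4,4,1)$ or $(3,3,2)$. Consider the permutations of
the $a$'s, of the $b$'s and of the $d$'s, together with
\begin{align*}
r_1&:\quad Y\to\frac{1-b_1X}{1-a_1X}\,Y,\qquad a_1\leftrightarrow b_1,\qquad c\to cb_1/a_1,\\
r_2&:\quad X\to X\,\frac{1-Y/c}{1-Y/d_1},\qquad c\leftrightarrow d_1,\qquad
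b_j\to b_jc/d_1\quad(\text{all }j).
\end{align*}
These act as the simple reflections of type $E_8^{(1)}$, $E_7^{(1)}$ or
$E_6^{(1)}$ on the root variables $a_i/a_{i+1}$, $b_{j+1}/b_j$, $d_1/d_2$,
$b_1/a_1$ and $c/d_1$. When $d_1=1$, the null root is respectively
\begin{equation}\label{null}
q=\frac{c^3(b_1b_2b_3)^2}{a_1\cdots a_6},\qquad
q=\frac{c^2b_1b_2b_3b_4}{a_1a_2a_3a_4},\qquad
q=\frac{c^2b_1b_2b_3}{d_2\,a_1a_2a_3}.
\end{equation}
The last two formulas define $b_4$ and $d_2$ in terms of the parameters of
section 3.1.

For scalars this is the known birational representation that gives Sakai's
$q$-Painlev\'e equations, and for $YX=tXY$ it is its quantization; see
\cite{Tsuda,MY}. Mutations of this form in freely non-commuting variables go
back to Kontsevich \cite{Kontsevich}.

\begin{prop}\label{prop:W}
For every $n$, these maps define a birational action of the affine Weyl group on
pairs of $n\times n$ matrices. The action preserves $Y^{-1}XYX^{-1}$, and hence
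the rank condition in $(\ref{phase})$. Up to rescaling $X$ and $Y$, equation
$(\ref{qPE})$ is the translation along the root $b_1/b_2$.
\end{prop}

\begin{proof}
The map $r_1$ fixes $X$ and $Y^{-1}XY$, while $r_2$ fixes $Y$ and $XYX^{-1}$.
This proves the invariance. Every Coxeter relation except $r_1r_2r_1=r_2r_1r_2$
involves only commuting functions of one matrix and is immediate.

For the remaining relation, scale $d_1$ to $1$ and write $a=a_1$, $b=b_1$. Both
sides act in the same way on the parameters. Put
\[
g=\frac{1-Y/c}{1-Y},\qquad M_1=1-aX-(1-bX)Y,\qquad M_2=1-aX-\frac a{bc}(1-bX)Y .
\]
The first two maps of $r_2r_1r_2$ give $X_1=Xg$ and
$Y_1=(1-bcX_1)(1-aX_1)^{-1}Y$. Expanding, we find
\[
(1-aX_1)(1-Y_1/c)=M_1g,\qquad(1-aX_1)(1-aY_1/bc)=M_2 .
\]
So the third map gives $(XM_1^{-1}M_2,\,Y_1)$.

The first two maps of $r_1r_2r_1$ give $Z=(1-bX)(1-aX)^{-1}Y$ and
$X'=X(1-aZ/bc)(1-Z)^{-1}=XM_1^{-1}M_2$. Expanding again,
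\[
(1-bcX')(1-Z)=(1-bcX_1)(1-Y),\qquad
(1-bX')(1-Z)=\frac{1-bX}{1-aX}(1-aX_1)(1-Y).
\]
So the third map gives $(1-bcX')(1-bX')^{-1}Z=Y_1$, and the relation holds.

Now let $d_1=1$, and write $\sigma(ij;lm)=\sigma[b_i,b_j;(1-a_lx)(1-a_mx)]$ and
$\kappa=cb_ib_j/a_la_m$. By (\ref{sigma}), this map is composed as follows: apply
$r_1$ for the pairs $(a_l,b_i)$ and $(a_m,b_j)$, apply $r_2$, repeat the two maps
$r_1$, and divide $Y$ by $\kappa$. It is therefore a reflection, up to scaling.
It multiplies $a_l$, $a_m$ and the $b$'s other than $b_i,b_j$ by $\kappa$, and it
divides $d_2$ by $\kappa$.

Consequently, in types $E_8^{(1)}$ and $E_7^{(1)}$, $w[b_1,b_3]$ replaces the set
$\{a_i\}$ by $\{cb_1b_3/a_i\}$. By (\ref{null}), it replaces the set
$\{b_j\}_{j\ne1,3}$ by $\{qb_1b_3/b_j\}$. Both sides of (\ref{qPE}) then carry the
same parameters up to order, namely
\[
\Bigl\{\frac{cb_2b_3}{qa_i}\Bigr\}\quad\text{and}\quad
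\Bigl\{\frac{b_2}q,\ b_3,\ \frac{b_2b_3}{qb_1}\Bigr\},
\]
with $b_2b_3/b_4$ added to the second set in type $E_7^{(1)}$. So (\ref{qPE}) is
a Weyl group element followed by a scaling. Its action
$(b_1,b_2)\to(qb_1,b_2/q)$ on the parameters identifies it as the stated
translation.

In type $E_7^{(1)}$, the composite $\sigma(13;12)\,\sigma(14;34)\,\sigma(13;12)$
fixes $b_1$, multiplies $b_2$ by $(qb_1/b_2)^2$, and multiplies all other $a$'s
and $b$'s by $qb_1/b_2$. After $X\to qb_1X/b_2$ and $b_1\leftrightarrow b_2$ it
acts on the parameters as (\ref{qPE}) does, so the two maps coincide.

Finally, let $a_4,b_4\to\infty$ in this equality, with $a_4/b_4=d_2$. Equation
(\ref{qPE}) tends to the equation of type $E_6^{(1)}$. With
$Z=(1-b_1X)(1-a_3X)^{-1}Y$, the map $\sigma(14;34)$ tends to
\[
X'=X\,\frac{1-a_3Z/cb_1}{1-Z/d_2},\qquad Y'=\frac{1-cb_1X'/d_2}{1-b_1X'}\,Z .
\]
This is $r_1r_2r_1$ for the parameters $(a_3,b_1,c,d_2)$. The limit is therefore
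a word in the Weyl group of type $E_6^{(1)}$, followed by a scaling, with the
required action on the parameters.
\end{proof}

\end{document}
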